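\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{enumerate,amssymb,a4,mathtools}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}

\newcommand{\C}{\mathbb{C}}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ulx}{\underline{x}}
\newcommand{\px}{\C\langle\ulx\rangle}
\newcommand*{\mat}[1]{\operatorname{M}_{#1}(\C)}
\newcommand*{\SL}[1]{\operatorname{SL}_{#1}(\C)}
\newcommand*{\slie}[1]{\mathfrak{sl}_{#1}(\C)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
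\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\begin{document}
\title[Waring problems with one term]{Values of noncommutative polynomials and Waring problems with one term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a complex noncommutative polynomial with irreducible leading form, for instance a nonzero Lie polynomial. We find a constant $C$ such that every square matrix $A$, of any size, satisfying $\rk(A-\lambda I)\ge C$ for all scalars $\lambda$ is a value of $f$, unless its trace forbids this. In infinite dimensions, we prove that $f$ is surjective on $\End(V)$, and that it attains every operator on a separable Hilbert space which is not a compact perturbation of a scalar. For $f=[x_1,x_2]$ the last statement is a theorem of Brown and Pearcy. The same method shows that every nontrivial group word attains all unipotent elements of $\SL{n}$ once $n$ is large enough.
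\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$, and write $\px$ for the free algebra on $\ulx=(x_1,\dots,x_m)$. The \emph{leading form} of a nonconstant $f\in\px$ is its homogeneous component of highest degree. A nonconstant polynomial is \emph{irreducible} if it is not a product of two nonconstant polynomials. For example, $1+x_1^3+[x_1,x_2]^2+[x_1,[x_1,[x_1,x_2]]]$ has an irreducible leading form, and so does every nonzero Lie polynomial. For $A\in\mat{n}$ we put
$$\de(A)=\min_{\lambda\in\C}\rk(A-\lambda I).$$
Thus $n-\de(A)$ is the largest dimension of an eigenspace of $A$.

Waring problems in algebra ask how many values of a polynomial, or of a group word, are needed to represent a given element; see the survey \cite{BM}. Two word values suffice in large finite simple groups \cite{LST}. Continuing \cite{B,BS}, Bre\v{s}ar and Vol\v{c}i\v{c} \cite{BV} proved a counterpart for matrices: for nonconstant $f$ and large $n$, each element of $\slie{n}$ is a difference of two values of $f$. Behind such results lies the question of which elements are \emph{single} values. For the commutator the answers are classical. Its values are the matrices of trace zero \cite{AM}, and all endomorphisms of an infinite-dimensional vector space \cite{Mes}. On a separable Hilbert space they include all operators that are not of the form scalar plus compact \cite{BP}.

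Beyond the commutator, most of what is known concerns multilinear polynomials. These are surjective on $\End(V)$ for infinite-dimensional $V$ \cite{Vit}, and their matrix images are the subject of the L'vov--Kaplansky conjecture \cite{KBMRY}, an asymptotic version of which is treated in \cite{ALK}. Lie polynomials that are not identities of $\slie{2}$ have dense image in $\slie{n}$ \cite{BGKP}. For arbitrary polynomials, one can obtain values with distinct eigenvalues \cite{BV}, values with most of their eigenvalues prescribed under additional assumptions \cite{RV}, and values of arbitrarily small normalized rank \cite{YSY}. The last result answers the question of Makar-Limanov recorded at the end of \cite{BV}.

Our main result prescribes the entire conjugacy class of a value. If $f$ has an irreducible leading form, then there is a constant $C$ such that every matrix $A$ with $\de(A)\ge C$ is a value of $f$, subject only to the evident restriction on the trace when $f-f(0)$ is a sum of commutators (Theorem \ref{t:main}). The constant does not depend on the size $n$, so eigenspaces of dimension up to $n-C$ are allowed, with any Jordan structure. In particular, the matrices of admissible trace that $f$ may miss lie in a variety of dimension at most $2Cn$.

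The proof has three steps. Irreducibility first provides a nilpotent root of the leading form at which the cokernel of the derivative is governed by linear recurrences of bounded order. The root is a block version of the truncated point modules of Artin, Tate and Van den Bergh \cite{ATV}. Next we move away from the root in a square-zero direction of bounded rank, chosen so that conjugation compensates for the cokernel. Finally, small multiples of any $A$ with $\de(A)\ge C$ have conjugates near this square-zero matrix, and the open mapping theorem applies.

Section \ref{s3} extends the two infinite-dimensional commutator theorems to the same class of polynomials (Theorems \ref{t:end} and \ref{t:bh}). Section \ref{s4} turns to group words, where no hypothesis is needed. Word maps on $\SL{n}$ are dominant by Borel's theorem \cite{Bor}, but dominance gives no information on unipotent values, and these are a well-known obstacle to surjectivity \cite{BZ,GKP}. We prove that every nontrivial word attains every unipotent element of $\SL{n}$ for all large $n$ (Theorem \ref{t:word}).

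Our description of matrix images is not complete. We do not treat reducible leading forms, and we do not decide which matrices with $\de(A)<C$ are values. In particular, the L'vov--Kaplansky conjecture is not settled here.

\section{Matrix values far from the scalars}\label{s2}

Polynomials of degree one are surjective on every unital algebra, so we disregard them. In this section $g\in\px$ is irreducible and homogeneous of degree $d\ge2$. Write
$$g=\sum_i x_ig_i=\sum_j g_j'x_j=\sum_{i,j}x_iG_{ij}x_j,$$
and let $G$ be the $m\times m$ matrix $(G_{ij})$ over $\px$.

\begin{lem}\label{l:k}
There are $k\ge1$ and $p\in\mat{k}^m$ such that $\rk G(p)\ge2k$.
\end{lem}

\begin{proof}
If $G$ were a column $u$ times a row $v$ over $\px$, then $g=(\sum_i x_iu_i)(\sum_j v_jx_j)$ would be reducible. So the inner rank of $G$ is at least $2$. The inner rank equals the rank over the free skew field \cite[Chapter 7]{Coh}. Hence there are indices for which $G_{ij}$ and $G_{i'j'}-G_{i'j}G_{ij}^{-1}G_{ij'}$ are nonzero in that skew field. By Amitsur's description of the free skew field through matrix evaluations \cite{Ami} (see also \cite{KVV}), both are invertible at some matrix tuple $p$. The corresponding $2\times2$ block submatrix of $G(p)$ is then invertible.
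\end{proof}

We fix such a $k$, and set
\begin{equation}\label{e:const}
c=5d^2k^2,\qquad \rho=48c,\qquad C=4\rho .
\end{equation}

\begin{lem}\label{l:chain}
Let $E\subset\C$ be a finitely generated field containing the coefficients of $g$. There are a graded space $\bigoplus_{s\ge1}V_s$ with $\dim V_s=k$ and a tuple $X$ of operators of degree one on it such that
\begin{enumerate}[{\rm (a)}]
\item $g(X)=0$;
\item the operators $g_1(X),\dots,g_m(X)$ have no common nonzero kernel vector;
\item $\sum_j g_j'(X)V_{s-d+1}=V_s$ for all $s>d$;
\item $h(X)V_1\ne0$ for every nonzero homogeneous $h\in E\langle\ulx\rangle$ of degree less than $d$.
\end{enumerate}
\end{lem}

\begin{proof}
For a homogeneous $h$ of degree $j$ and $q_1,\dots,q_j\in\mat{k}^m$, let $h(q_1,\dots,q_j)$ be obtained by evaluating the $t$th letter of each monomial at $q_t$. Then
$$g(q_1,\dots,q_d)=\row(q_1)\,\Gamma\,\col(q_d),\qquad \Gamma=G(q_2,\dots,q_{d-1}),$$
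where $\row(q)$ and $\col(q)$ denote $q$ written as a block row and as a block column. Let $Z$ be the set of $(q_1,\dots,q_d)$ at which $g$ vanishes and $\Gamma\col(q_d)$ is injective. It is a vector bundle, defined over $E$, on a nonempty Zariski open set of tuples $(q_2,\dots,q_d)$. In particular, $Z$ is irreducible.

Let $Z^\circ\subseteq Z$ be the open subset where $\row(q_1)\Gamma$ is surjective. It is nonempty. Indeed, Lemma \ref{l:k} lets us arrange $\rk\Gamma\ge2k$. We can then choose $q_d$ with $\Gamma\col(q_d)$ injective, and $q_1$ so that $\row(q_1)$ kills the image of $\Gamma\col(q_d)$ and maps $\im\Gamma$ onto $\C^k$. At a point of $Z^\circ$ the derivative of $g$ in $q_d$ is surjective. By the implicit function theorem, the projection of $Z$ to $(q_1,\dots,q_{d-1})$ is dominant.

Suppose that the entries of $q_2,\dots,q_d$ are algebraically independent over $E$. Since $\C$ has infinite transcendence degree, we can choose $q_1$ so that $(q_1,\dots,q_d)$ is a generic point of $Z$ over $E$. This point belongs to $Z^\circ$, and by dominance the entries of $q_1,\dots,q_{d-1}$ are again algebraically independent over $E$. Starting from $p_1,\dots,p_{d-1}$ with algebraically independent entries, we therefore obtain an infinite sequence with $(p_{s+d-1},\dots,p_s)\in Z^\circ$ for all $s\ge1$.

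Let $V_s=\C^k$, and let $X$ act as $p_s$ from $V_s$ to $V_{s+1}$. Then (a)--(c) restate the definition of $Z^\circ$. Finally, distinct monomials of a polynomial $h$ as in (d) remain distinct in $h(q_1,\dots,q_j)$, even for scalar tuples $q_t$. So (d) follows from the choice of $p_1,\dots,p_{d-1}$.
\end{proof}

Let $n\ge C$ and $\ell=\lceil n/k\rceil$. Factor out all $V_s$ with $s>\ell$ and a suitable subspace of $V_\ell$ to obtain
$$\C^n=V_1\oplus\dots\oplus V_\ell,$$
and let $X^0\in\mat{n}^m$ be the tuple induced by $X$. From now on $V_s=0$ for $s\notin[1,\ell]$. The tuple $X^0$ is strictly triangular and satisfies (a), (c) and (d). It satisfies (b) on $V_s$ for $s\le\ell-d$.

The grading of $\C^n$ induces a grading of $\mat{n}$. Define the linear map $D=(D_1,\dots,D_m)\colon\mat{n}\to\mat{n}^m$ by
$$\tr\big(B\,\dd g_{X^0}(Y)\big)=\sum_i\tr\big(D_i(B)Y_i\big).$$
Explicitly, a term $\alpha\,ux_iv$ of $g$, with words $u$ and $v$, contributes $\alpha\,v(X^0)Bu(X^0)$ to $D_i(B)$. Annihilators will always refer to the trace form, so that $\im\dd g_{X^0}=(\ker D)^\perp$. Since $D$ is homogeneous, $\ker D$ is a graded subspace.

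\begin{lem}\label{l:coker}
The space $\ker D$ has no nonzero component of degree $\le-d$. Moreover, if a subspace $\cB\subseteq\mat{n}$ contains $\ker D$ with codimension at most $2$, then
\begin{equation}\label{e:sparse}
\dim\{B\in\cB\colon\rk B\le r\}\le cr\qquad\text{for all }r\ge1.
\end{equation}
\end{lem}

\begin{proof}
Let $B\in\ker D$ have degree $j$, with blocks $B_s\colon V_s\to V_{s+j}$. Restricted to $V_s$, the equation $D_i(B)=0$ reads
$$g_i(X^0)B_s+(\text{terms containing }B_{s+1},\dots,B_{s+d-2})+B_{s+d-1}\,g_i'(X^0)=0.$$
Properties (b) and (c) now give two rules:
\begin{enumerate}[(i)]
\item if $s+j\le\ell-d$ and $B_{s+1}=\dots=B_{s+d-1}=0$, then $B_s=0$;
\item if $s>d$ and $B_{s-1}=\dots=B_{s-d+1}=0$, then $B_s=0$.
\end{enumerate}
For $j\le-d$, rule (i) applies to every $s\le\ell$, and descending induction yields $B=0$.

For general $j$, consider the $\ell-|j|$ positions $s$ with $1\le s\le\ell$ and $1\le s+j\le\ell$. If $B_s$ vanishes at $d$ consecutive positions, then (i) applies at all earlier positions and (ii) at all later ones, so $B=0$. Therefore each homogeneous component of $\ker D$ has dimension at most $dk^2$, and its nonzero elements have rank at least $\lfloor(\ell-|j|)/d\rfloor$.

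Let $\cB'$ be the sum of the components of $\ker D$ with $\ell-|j|\ge d(r+1)$. The lowest homogeneous component of a matrix is a limit of scalar multiples of its conjugates, and so its rank does not exceed that of the matrix. Hence all nonzero elements of $\cB'$ have rank greater than $r$. The codimension of $\cB'$ in $\cB$ is at most $2d(r+1)\cdot dk^2+2\le cr$. A closed cone in $\cB$ that meets $\cB'$ only at $0$ has dimension at most this codimension.
\end{proof}

The next two lemmas are facts of linear algebra.

\begin{lem}\label{l:degen}
Let $N\in\mat{n}$ be a square-zero matrix of rank $\sigma$, and let $\Omega$ be a Euclidean neighborhood of $N$. There is $\theta>0$ such that every $A\in\mat{n}$ with $\de(A)\ge2\sigma-1$ and spectral radius less than $\theta$ is similar to a matrix in $\Omega$.
\end{lem}

\begin{proof}
By the rational canonical form, $A$ is a direct sum of $n-\de(A)$ cyclic matrices. A cyclic matrix is similar to a lower bidiagonal matrix having its eigenvalues on the diagonal and any prescribed nonzero entries on the subdiagonal. Thus $\de(A)$ subdiagonal entries are at our disposal. Set $\sigma$ pairwise nonadjacent ones equal to $1$, and the rest equal to $\theta$. The resulting matrix is entrywise within $\theta$ of one of finitely many square-zero matrices of rank $\sigma$, all of which are similar to $N$.
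\end{proof}

For a subspace $U\subset\C^n$, we view $\Hom(\C^n/U,U)$ as a space of square-zero matrices.

\begin{lem}\label{l:trans}
Let $n\ge C$, and let $\cB\subseteq\mat{n}$ be a subspace that contains $I$ and satisfies \eqref{e:sparse}. There are a subspace $U\subset\C^n$ of dimension $\rho$ and a matrix $N$ in
$$\cL=\Hom(\C^n/U,U)\cap\cB^\perp$$
such that $\im N=U$ and only the scalar matrices in $\cB$ commute with $N$. Consequently, $\cB^\perp+[\mat{n},N]=\slie{n}$.
\end{lem}

\begin{proof}
For $B\in\mat{n}$ and $t\in\{0,1\}$, let $\Sigma_t(B)$ be the closed subset of the Grassmannian of $\rho$-dimensional subspaces defined by $\dim(U+BU)\le\rho+t$. Put $r=\de(B)$. We claim that
\begin{equation}\label{e:codim}
\operatorname{codim}\Sigma_t(B)\ge\rho r/16\qquad\text{if $t=0$ and $r\ge1$, or if $t=1$ and $r\ge7$.}
\end{equation}
The dimension of $\Sigma_t(B)$ is upper semicontinuous in $B$, and it is unchanged by conjugating $B$ or multiplying it by a nonzero scalar. By Lemma \ref{l:degen}, we may therefore replace $B$ with a square-zero matrix of rank $\sigma=\lceil r/2\rceil\le n/2$.

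Let $\mu=\min\{\rho,\sigma\}$, and for $U\in\Sigma_t(B)$ let $a=\dim BU$. If $a\le\mu/2$, then the condition $\dim(U\cap\ker B)\ge\rho-a$ places $U$ in a Schubert variety of codimension $(\rho-a)(\sigma-a)\ge\rho\sigma/4$. If $a>\mu/2$, then $b=a-t\ge\mu/4$; here we use that $\mu\ge4$ when $t=1$. Since $\dim(U\cap\im B)\ge b$, the subspace $U$ now lies in a Schubert variety of codimension
$$b(n-\sigma-\rho+b)\ge \mu n/16\ge\rho\sigma/8.$$
This proves \eqref{e:codim}.

The matrices $B\in\cB$ with $\de(B)\le r$ form a set of dimension at most $cr+1$, which is less than $\rho r/16=3cr$. By \eqref{e:codim}, a general $U$ thus has the following properties:
\begin{enumerate}[(i)]
\item if $B\in\cB$ and $BU\subseteq U$, then $B$ is scalar;
\item if $B\in\cB$ and $\dim(U+BU)\le\rho+1$, then $\de(B)\le6$.
\end{enumerate}

Fix such a $U$, and let $\bar B\colon U\to\C^n/U$ be the map induced by $B$. For $0\ne\phi\in U^*$, consider the linear map $\cL\to(\C^n/U)^*$ given by $N\mapsto\phi\circ N$. A vector $v\in\C^n/U$ annihilates its image if and only if $v\otimes\phi=\bar B$ for some $B\in\cB$. By (ii), the matrices $B$ arising in this way form a space of dimension at most $6c+1$. Hence the map has rank at least $n-\rho-6c-1\ge\rho$. As the lines $\C\phi$ depend on $\rho-1$ parameters, the kernels of these maps do not cover $\cL$. So some $N\in\cL$ has image $U$.

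A matrix in $\cB$ that commutes with $N$ preserves $U$, and is scalar by (i). The last assertion follows by taking annihilators.
\end{proof}

We shall use the following form of the open mapping theorem. It results from applying Graves' theorem \cite{Gra} to $(\ve,y)\mapsto(\ve,\Phi(\ve,y))$.

\medskip
\noindent(OM) \emph{Let $\Phi(\ve,y)$ be a holomorphic map between Banach spaces, defined near $(0,y_0)$, with $\ve\in\C$. Suppose that its derivative in $y$ at $(0,y_0)$ is surjective. For every neighborhood $\mathcal U$ of $y_0$ there is a neighborhood $\Omega$ of $\Phi(0,y_0)$ such that $\Omega\subseteq\Phi(\ve,\mathcal U)$ for all sufficiently small $\ve$.}
\medskip

In the next lemma, either $\cE=\cA$ is a unital Banach algebra, or $\cA=\mat{n}$ and $\cE=\slie{n}\times\C$. Invertible elements of $\cA$ act on $\cE$ by conjugation, trivially on the factor $\C$. We write $[\xi,\nu]$ for the corresponding infinitesimal action.

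\begin{lem}\label{l:move}
Let $F\colon\cA^m\to\cE$ be an equivariant polynomial map with $F(X^0)=0$. Suppose that $\nu\in\im\dd F_{X^0}$ and $\im\dd F_{X^0}+[\cA,\nu]=\cE$. Then there is $X^1\in\cA^m$ such that $\dd F_{X^1}$ is surjective and $F(X^1)$ is a nonzero scalar multiple of $\nu$.
\end{lem}

\begin{proof}
Write $\nu=\dd F_{X^0}(Y^0)$. The map
$$\Phi(\ve,Y,\xi)=\ve^{-1}F\big(e^{\xi}(X^0+\ve Y)e^{-\xi}\big)$$
extends holomorphically to $\ve=0$, where it equals $e^{\xi}\,\dd F_{X^0}(Y)\,e^{-\xi}$. At $(0,Y^0,0)$ its value is $\nu$, and its derivative in $(Y,\xi)$ is surjective. Surjectivity of a bounded operator is an open condition. So (OM) provides $\ve\ne0$ and $(Y,\xi)$ at which $\Phi=\nu$ and the derivative in $(Y,\xi)$ is still surjective. By the chain rule, $X^1=e^{\xi}(X^0+\ve Y)e^{-\xi}$ has the required properties.
\end{proof}

Let $\pi\colon\mat{n}\to\slie{n}$ be the projection along the scalar matrices.

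\begin{prop}\label{p:regular}
Let $n\ge C$, and let $h\in\px$ be homogeneous of degree $e$, where $1\le e\le d$. Suppose that $h$ is not a sum of commutators. Then the map
$$F\colon\mat{n}^m\to\slie{n}\times\C,\qquad F(X)=\big(\pi g(X),\tr h(X)\big),$$
has a surjective derivative at some point $X^1$ with $F(X^1)=(N,0)$, where $N$ is a square-zero matrix of rank $\rho$.
\end{prop}

\begin{proof}
Construct $X^0$ using a field $E$ that also contains the coefficients of $h$. Since $X^0$ is strictly triangular and $g(X^0)=0$, we have $F(X^0)=0$. The derivative of $\tr h$ at $X^0$ is $Y\mapsto\sum_i\tr(h_i(X^0)Y_i)$, where the cyclic derivative $h_i$ is obtained by replacing each occurrence $ux_iv$ of $x_i$ with $vu$. Modulo commutators we have $\sum_ix_ih_i=eh$, so some $h_i$ is nonzero. By Lemma \ref{l:chain}(d), the tuple $\nabla=(h_i(X^0))_i$ is nonzero.

The space $\cB=\C I+D^{-1}(\C\nabla)$ satisfies \eqref{e:sparse} by Lemma \ref{l:coker}. Choose $N$ as in Lemma \ref{l:trans}. A pair $(B,t)\in\slie{n}\times\C$ annihilates $\im\dd F_{X^0}$ precisely when $D(B)+t\nabla=0$. In that case $B\in\cB$, and so $\tr(BN)=0$. This shows that $(N,0)\in\im\dd F_{X^0}$. If such a pair also annihilates $[\mat{n},N]\times\{0\}$, then $B$ commutes with $N$. Hence $B$ is scalar, so $B=0$, and then $t=0$. Lemma \ref{l:move} therefore applies to $\nu=(N,0)$.
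\end{proof}

We can now prove the main theorem.

\begin{thm}\label{t:main}
Let $f\in\px$ have an irreducible leading form $g$ of degree $d\ge2$, and let $C$ be as in \eqref{e:const}. Let $n$ be arbitrary, and let $A\in\mat{n}$ satisfy $\de(A)\ge C$.
\begin{enumerate}[{\rm (a)}]
\item If $f-f(0)$ is not a sum of commutators, then $A\in f(\mat{n})$.
\item If $f-f(0)$ is a sum of commutators, then $A\in f(\mat{n})$ if and only if $\tr A=nf(0)$.
\end{enumerate}
\end{thm}

\begin{proof}
Note that $n\ge\de(A)\ge C$. Let $f_j$ denote the homogeneous component of $f$ of degree $j$.

(a) Let $e\ge1$ be the largest index for which $f_e$ is not a sum of commutators. Take $F$, $X^1$ and $N$ from Proposition \ref{p:regular} with $h=f_e$. Since $\tr f_j=0$ for $j>e$, the map
$$\Phi(\ve,X)=\big(\ve^d\,\pi f(X/\ve),\ \ve^e\tr f(X/\ve)\big)$$
is polynomial in $(\ve,X)$, and $\Phi(0,X)=F(X)$. By (OM), the image of $\Phi(\ve,\cdot)$ contains a fixed neighborhood $\Omega$ of $(N,0)$ for all small $\ve$. By Lemma \ref{l:degen}, for small $\ve\ne0$ there is a matrix $A'$ similar to $A$ such that
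$$\big(\ve^d\pi A',\ \ve^e\tr A'\big)\in\Omega.$$
If $\Phi(\ve,X)$ equals this point, then $f(X/\ve)=A'$. Conjugating $X/\ve$ gives a preimage of $A$.

(b) Every value of $f$ has trace $nf(0)$. For the converse, apply Proposition \ref{p:regular} with $h=x_1$ and discard the second coordinate. The preceding argument yields a tuple $X$ with $\pi f(X)=\pi A$. If $\tr A=nf(0)$, then $f(X)=A$.
\end{proof}

\begin{rem}
The proof uses $g$ only through the conclusion of Lemma \ref{l:k}. By the Lefschetz principle, Theorem \ref{t:main} holds over every algebraically closed field of characteristic $0$.
\end{rem}

\begin{cor}\label{c:lie}
Every nonzero Lie polynomial $f$ is irreducible and has an irreducible leading form. There is a constant $C$ such that, for every $n$, each $A\in\slie{n}$ with $\de(A)\ge C$ belongs to $f(\slie{n})$.
\end{cor}

\begin{proof}
The algebra $\px$ is the universal enveloping algebra of the free Lie algebra. The graded ring associated with its Poincar\'e--Birkhoff--Witt filtration is a domain, so filtration degrees add under multiplication. A nonzero Lie polynomial has filtration degree one, and is therefore irreducible. Its leading form is again a Lie polynomial.

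If $f$ has a nonzero linear part, then it is surjective, as one sees by setting all but one variable equal to $0$. Otherwise Theorem \ref{t:main}(b) applies, and replacing each argument $X_i$ with $\pi X_i$ does not change the value.
\end{proof}

\begin{rem}
Some assumption on $f$ is necessary. A nilpotent Jordan block $A$ of size $n\ge2$ has $\de(A)=n-1$, but it is not a value of $x_1^2$.
\end{rem}

\begin{question}
Can $C$ be replaced with $1$ in Theorem \ref{t:main} when $n$ is large enough?
\end{question}

\section{The Waring problem in infinite dimensions}\label{s3}

In $\End(V)$ no truncation of the module from Lemma \ref{l:chain} is needed, and all exceptions disappear. We first put a given operator into block Hessenberg form.

\begin{lem}\label{l:filt}
Let $T$ be an endomorphism of a vector space $W$ of dimension $\aleph_0$. There are subspaces $0=F_0\subset F_1\subset F_2\subset\cdots$ with union $W$ such that $TF_s\subseteq F_{s+1}$ and $\dim F_s/F_{s-1}=\aleph_0$ for all $s\ge1$.
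\end{lem}

\begin{proof}
We choose vectors $v$ and functionals $\phi$, and assign to each a level $\lambda(v)\ge1$ or $\lambda(\phi)\ge1$, in such a way that
\begin{equation}\label{e:level}
\phi(T^jv)=0\qquad\text{whenever }\lambda(v)+j<\lambda(\phi).
\end{equation}
Fix a basis of $W$ and a sequence $s_1,s_2,\dots$ in which every positive integer occurs infinitely often.

At step $t$, first add the $t$th basis vector, with a level $\lambda$ exceeding all levels used so far. Let $W'$ be the span of the vectors $T^jv$ with $j\le s_t$ and $v$ already chosen. Pick $v'\notin W'$ that is killed by $\phi T^j$ for all $j\le\lambda$ and all $\phi$ already chosen. This is possible because $W'$ has finite dimension and there are finitely many conditions. Pick $\phi'$ that vanishes on $W'$ and satisfies $\phi'(v')=1$. Add $v'$ and $\phi'$, both with level $s_t$. These choices preserve \eqref{e:level}.

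Let $F_s$ be the span of all $T^jv$ with $\lambda(v)+j\le s$. Then $TF_s\subseteq F_{s+1}$ and $\bigcup_s F_s=W$. The infinitely many pairs $(v',\phi')$ of level $s$ form a biorthogonal system in which $v'\in F_s$ and $\phi'$ vanishes on $F_{s-1}$. Hence $F_s/F_{s-1}$ has infinite dimension.
\end{proof}

The following argument solves the equation one degree at a time, in the spirit of Makar-Limanov's construction \cite{ML}.

\begin{thm}\label{t:end}
Let $V$ be an infinite-dimensional vector space. If $f\in\px$ has an irreducible leading form, then $f(\End(V))=\End(V)$.
\end{thm}

\begin{proof}
Let $g$ be the leading form, of degree $d\ge2$, and let $T\in\End(V)$. The space $V$ is the union of a continuous well-ordered chain of $T$-invariant subspaces that starts at $0$ and has successive quotients of dimension $\aleph_0$. By transfinite induction, it suffices to prove the following: if $V'\subset V''$ are $T$-invariant and $\dim V''/V'=\aleph_0$, then every solution of $f(X)=T$ on $V'$ extends to $V''$.

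Applying Lemma \ref{l:filt} to $V''/V'$, write $V''=V'\oplus\bigoplus_{s\ge1}W_s$ so that $\dim W_s=\aleph_0$ and the spaces $E_s=V'\oplus W_1\oplus\dots\oplus W_s$ satisfy $TE_s\subseteq E_{s+1}$. Identify $\bigoplus_sW_s$ with a direct sum of countably many copies of the graded space in Lemma \ref{l:chain}, and let $P$ be the resulting tuple of operators. We define the extension on $W_s$ by $X_i=P_i+\Delta_i$, where $\Delta_iW_s\subseteq E_s$. Set $\Delta_i=0$ on $W_1,\dots,W_{d-1}$.

Suppose that $X$ has been defined on $E_{s+d-2}$, where $s\ge1$. Write $f=f(0)+\sum_ix_iu_i$ with $u_i\in\px$. For $v\in W_s$ the vectors $u_i(X)v$ are already defined, and
$$u_i(X)v=g_i(P)v+v_i,\qquad v_i\in E_{s+d-2}.$$
Since $g(P)=0$, the equation $f(X)v=Tv$ becomes
$$\sum_i\Delta_i\,g_i(P)v=Tv-f(0)v-\sum_iX_iv_i.$$
The right-hand side is a known linear function of $v$ with values in $E_{s+d-1}$. The map $v\mapsto(g_i(P)v)_i$ from $W_s$ to $W_{s+d-1}^m$ is injective by Lemma \ref{l:chain}(b). We can therefore define the $\Delta_i$ on $W_{s+d-1}$ so that the equation holds on $W_s$.
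\end{proof}

Let $H$ be a separable infinite-dimensional Hilbert space. For bounded operators the recursion above is unavailable, and we return to the argument of Section \ref{s2}. The new point is that the trace obstruction can be removed by means of two isometries with orthogonal ranges. This device appears, for example, in Tao's work on commutators \cite{Tao}.

\begin{thm}\label{t:bh}
Let $f\in\px$ have an irreducible leading form. Then every $T\in B(H)$ that is not the sum of a scalar and a compact operator belongs to $f(B(H))$.
\end{thm}

\begin{proof}
Let $g$ be the leading form, of degree $d\ge2$. Let $J$ be the operator $(a,b,c)\mapsto(0,a,0)$ on $H^3\cong H$. A square-zero operator is similar to $J$ if its range is closed, has infinite dimension, and has infinite codimension in its kernel.

We first find a tuple at which $g$ has the value $J$ and a surjective derivative. Fix $n\ge C$, and take $X^0$ and $D$ as in Section \ref{s2}. Apply Lemma \ref{l:trans} to $\cB=\C I+\ker D$ to obtain $U$, $\cL$ and $N$. The space $\cW=\cB^\perp$ is contained in $\im\dd g_{X^0}$. By \eqref{e:sparse} we have $\dim\cB\le cn$, and so
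$$\dim\cL-\dim[N,\cB]\ge\rho(n-\rho)-2cn\ge2.$$
Choose $N_1,N_2\in\cL$ linearly independent modulo $[N,\cB]$. Then choose $\xi_1,\xi_2\in[N,\cB]^\perp$ with $\tr(\xi_bN_a)$ equal to $1$ if $a=b$ and to $0$ otherwise. Note that $[\xi_b,N]\in\cW$.

Let $S_1,S_2\in B(H)$ be isometries with orthogonal ranges. In $\cA=\mat{n}\otimes B(H)\cong B(H)$ put
$$N_\eta=N\otimes1+\eta\,(N_1\otimes S_1+N_2\otimes S_2)\in\cL\otimes B(H).$$
For small $\eta$, this operator induces a surjection $(\C^n/U)\otimes H\to U\otimes H$ with infinite-dimensional kernel, because this is so for $\eta=0$. Hence $N_\eta$ is similar to $J$.

For $Y\in B(H)$, a direct calculation gives
$$\Big[\sum_b\xi_b\otimes YS_b^*,\,N_\eta\Big]=\sum_b[\xi_b,N]\otimes YS_b^*+\eta\,\Theta(Y),$$
where
$$\Theta(Y)=\sum_{a,b}\big(\xi_bN_a\otimes YS_b^*S_a-N_a\xi_b\otimes S_aYS_b^*\big).$$
For $\eta\ne0$, it follows that $\Theta(Y)\in\cW\otimes B(H)+[\cA,N_\eta]$. Moreover,
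$$(\tr\otimes\operatorname{id})\,\Theta(Y)=2Y-S_1YS_1^*-S_2YS_2^*.$$
This is an invertible linear function of $Y$, since $\|S_1YS_1^*+S_2YS_2^*\|\le\|Y\|$. We also know that $\cW+[\mat{n},N]=\slie{n}$. Therefore the bounded operator
$$(\cW\otimes B(H))\times\cA\times B(H)\to\cA,\qquad(W,\xi,Y)\mapsto W+[\xi,N_\eta]+\Theta(Y),$$
is surjective for $\eta=0$, and hence for all small $\eta$. For small $\eta\ne0$ we conclude that
$$\cW\otimes B(H)+[\cA,N_\eta]=\cA.$$
The image of the derivative of $g$ at $X^0\otimes1$ contains $\cW\otimes B(H)$, and in particular $N_\eta$. Lemma \ref{l:move}, followed by a conjugation, now yields the desired tuple. Applying (OM) to $\ve^df(X/\ve)$, we obtain a neighborhood $\Omega$ of $J$ such that
\begin{equation}\label{e:omega}
\Omega\subseteq\ve^df(B(H))\qquad\text{for all small }\ve\ne0.
\end{equation}

We turn to $T$. Brown and Pearcy \cite{BP} showed that if $T$ is not scalar plus compact, then there is $\gamma>0$ such that every closed subspace of finite codimension contains a unit vector $e$ with $\operatorname{dist}(Te,\C e)\ge\gamma$. Choose such vectors $e_1,e_2,\dots$ successively, with $e_i$ orthogonal to $e_j$, $Te_j$, $T^*e_j$ and $T^*Te_j$ for all $j<i$. The planes spanned by $e_i$ and $Te_i$ are then mutually orthogonal. Let $H_1$ be the closed span of $e_2,e_4,\dots$, and write $T=(T_{ij})$ with respect to $H_1\oplus H_1^\perp$. The operator $T_{21}$ is bounded below, and its range has infinite codimension in $H_1^\perp$. For $t\ne0$, the operator $tT$ is similar to
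$$\begin{pmatrix}tT_{11}&t^2T_{12}\\T_{21}&tT_{22}\end{pmatrix}.$$
As $t\to0$, these operators converge to an operator similar to $J$. So $\ve^dT$ is similar to an element of $\Omega$ for small $\ve\ne0$, and \eqref{e:omega} completes the proof.
\end{proof}

\begin{rem}
The assumption on $T$ cannot be dropped, since $\lambda+K$ is not a commutator when $\lambda\ne0$ and $K$ is compact \cite{BP}. Neither theorem of this section holds for $x_1^2$, because the unilateral shift has no square root.
\end{rem}

\begin{rem}
For any nonconstant $f$, the polynomial $f(\ulx)-f(\underline y)$ in $2m$ variables has an irreducible leading form. Indeed, a factorization into two homogeneous polynomials of positive degree would produce a monomial involving both sets of variables. So Theorem \ref{t:end} contains the statement that every element of $\End(V)$ is a single difference of two values of $f$. In \cite[Section 3]{BV} seven such differences are used.
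\end{rem}

\section{The Waring problem for word maps}\label{s4}

Near the identity, a word map is approximated by a homogeneous Lie polynomial. Since Lie polynomials are irreducible, the results of Section \ref{s2} apply to all words.

\begin{thm}\label{t:word}
For every nontrivial word $w$ in the free group on $m$ generators there are constants $C$ and $n_0$ with the following properties.
\begin{enumerate}[{\rm (a)}]
\item For each $n$ there is $\theta>0$ such that $w(\SL{n})$ contains every $A\in\SL{n}$ with $\de(A)\ge C$ whose eigenvalues all lie within $\theta$ of $1$.
\item If $n\ge n_0$, then $w(\SL{n})$ contains all unipotent elements of $\SL{n}$.
\end{enumerate}
\end{thm}

\begin{proof}
If $A\in\SL{n}$ has all its eigenvalues sufficiently close to $1$, then its principal logarithm $L$ has trace zero and $\de(L)=\de(A)$. Suppose that some generator has exponent sum $a\ne0$ in $w$. Substituting $e^{L/a}$ for it and $I$ for the other generators proves both assertions.

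We may therefore assume that $w$ belongs to the commutator subgroup. Its values do not change when the arguments are multiplied by nonzero scalars, so any invertible arguments may be used. By Magnus' embedding and the Baker--Campbell--Hausdorff formula \cite[Chapter 5]{MKS},
$$\log w(e^{x_1},\dots,e^{x_m})=g+(\text{terms of degree greater than }d),$$
where $g$ is a nonzero homogeneous Lie polynomial of degree $d\ge2$. It is irreducible by Corollary \ref{c:lie}. Let $k$ and $C$ be the constants attached to $g$ in Section \ref{s2}. The map
$$\Phi(\ve,X)=\ve^{-d}\log w(e^{\ve X_1},\dots,e^{\ve X_m})$$
is holomorphic near $\{0\}\times\mat{n}^m$, takes values in $\slie{n}$, and satisfies $\Phi(0,X)=g(X)$.

(a) The assertion is vacuous unless $n\ge C$. By Proposition \ref{p:regular} and (OM), there are a square-zero matrix $N$ of rank $\rho$, a neighborhood $\Omega$ of $N$ in $\slie{n}$, and $\ve\ne0$ such that $\Omega$ lies in the image of $\Phi(\ve,\cdot)$. By Lemma \ref{l:degen}, if $\theta$ is small enough then $\ve^{-d}L$ is similar to a matrix in $\Omega$. Hence $A=e^L$ is similar to a value of $w$, and so is itself a value.

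(b) Put $n_0=2Cdk$, and let $A$ be unipotent. If $\rk L\ge C$, then (a) applies, because $\de(L)=\rk L$. Suppose that $\rk L<C$. Consider $X^0$ and the grading of $\C^n$ from Section \ref{s2}, and note that $\ell\ge2Cd$. Let $\mathfrak n_j$ be the sum of the homogeneous components of $\mat{n}$ of degree at least $j$.

The nonzero Jordan blocks of $L$ have total size less than $2C$. Placing their basis vectors consecutively in $V_1,V_{1+d},V_{1+2d},\dots$ shows that $L$ is similar to a matrix $L'\in\mathfrak n_d$. The map $\Phi(\ve,\cdot)$ sends $\mathfrak n_1^m$ into $\mathfrak n_d$. By the first assertion of Lemma \ref{l:coker}, the image of $\dd g_{X^0}$ contains $\mathfrak n_d$. Since $\dd g_{X^0}$ raises degrees by $d-1$, it maps $\mathfrak n_1^m$ onto $\mathfrak n_d$. As $g(X^0)=0$, (OM) shows that $tL'$ lies in the image of $\Phi(\ve,\cdot)$ for some $t\ne0$ and $\ve\ne0$. The nilpotent matrix $\ve^dtL'$ is similar to $L$, and therefore $A$ is a value of $w$.
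\end{proof}

In Theorem \ref{t:main}, rescaling the arguments turned a local statement into a global one. We do not know of a substitute for this step in the group setting.

\begin{question}
Does Theorem \ref{t:word}(a) hold without the restriction on the eigenvalues when $w$ is not a proper power?
\end{question}

\end{document}
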